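\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}

\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cDS}{\mathcal D^\cS}
\newcommand{\cDT}{\mathcal D^\cT}
\newcommand{\uh}{\mathbin{\upharpoonright}}
\newcommand{\ACA}{\mathsf{ACA}_0}

\title{Recovering a Scott set from its Turing degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cS$ be a Scott set, or any Turing ideal, that contains
$\emptyset^{(13)}$; it need not be closed under the jump. Then the partial
order $\cDS$ of the degrees of its members is rigid, and it is not isomorphic
to the degrees of any other ideal containing a non-computable c.e.\ set. In
particular, the degrees below any $\mathbf a\geq\mathbf 0^{(13)}$ are rigid.
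If $13$ is replaced by a larger constant, $\cDS$ is biinterpretable with the
second-order arithmetic of $\cS$, without parameters. For arbitrary Scott sets
we show that one sentence about $\cDS$ expresses that $\cS$ is closed under the
jump, that $\cDS$ is elementarily equivalent to $\mathcal D$ exactly when $\cS$
is elementarily equivalent to $2^\omega$ as a model of second-order arithmetic,
and that the theory common to all the $\cDS$ is $\Pi^1_1$-complete.
\end{abstract}

\maketitle

Ku\v{c}era and Slaman \cite{ks} proposed to measure the power of compactness by
asking what must be true of $\cDS$, the partial order of the Turing degrees of
the members of a Scott set $\cS$. They showed that every nonzero degree in
$\cDS$ is incomparable with some other, and asked how the $\forall\exists$
theory of $\cDS$ compares with that of the full structure $\mathcal D$. Groszek
and Slaman \cite{gs} had found a minimal degree in every Scott set, and Westrick
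\cite{westrick} later proved that $\cDS$ inherits all the $\forall\exists$
sentences true in $\mathcal D$.

We consider the isomorphism type of $\cDS$ and its whole first-order theory.
Once $\cS$ contains $\emptyset^{(13)}$, the order $\cDS$ is rigid, and it
determines $\cS$ among the ideals that contain a non-computable c.e.\ set
(Theorem \ref{main}). This applies to principal ideals as well as to Scott sets
(Corollary \ref{principal}). A few more jumps make $\cDS$ biinterpretable with
$(\omega,\cS)$, the model of second-order arithmetic whose sets are those in
$\cS$ (Theorem \ref{biint}). We then determine, among all Scott sets, those
whose degrees are elementarily equivalent to $\mathcal D$, and we find the
complexity of the sentences that hold in all of them (Theorem \ref{aca} and
Corollary \ref{theory}).

This is related to the rigidity of $\mathcal D$, recently proved by OpenAI
\cite{openai}. That proof starts from the theorem of Slaman and Woodin
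\cite{sw05} that an automorphism of all of $\mathcal D$ is induced by an
arithmetic function on sets, a theorem obtained by set-theoretic forcing and
absoluteness. For ideals closed under the jump, Nerode and Shore \cite{ns}
interpreted $(\omega,\cS)$ in $\cDS$, and Shore \cite{shore07} showed that
automorphisms fix the degrees above $\mathbf 0''$ if $\emptyset^{(\omega)}\in\cS$.
Without jump closure, Slaman and Soskova \cite{ss} proved that the degrees below
$\mathbf 0'$ are biinterpretable with arithmetic using parameters. As far as we
know, rigidity was not known for the degrees below any $\mathbf 0^{(n)}$ with
$n\geq1$.

The bounded recurrence at the end of Lemma \ref{steer} is adapted from
\cite{openai}, and the idea of studying an automorphism by continuity on
generics comes from \cite{sw05}. We use neither the rigidity of $\mathcal D$ nor
the representation theorem. The main difficulty in a Scott set is that an
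isomorphism might send a simple degree to one whose jump is missing from the
ideal. We exclude this with a definition of the jump that works locally
(Theorem \ref{jump}). We then obtain just enough uniformity from a generic
sequence, and reach the degrees whose jumps are missing by taking meets and joins.

An \emph{ideal} is a nonempty subset of $2^\omega$ closed under $\oplus$ and
closed downward under $\leq_T$. Throughout, $\cS$ and $\cT$ are ideals and
$\pi:\cDS\to\cDT$ is an order isomorphism. It preserves joins and whichever
meets exist. We often let a set stand for its degree, writing for example
$X\leq_T\pi(X)$. The bitwise sum modulo $2$ is denoted by $X+Y$. We use the
following standard facts (see \cite{jockusch,dh}).
\begin{enumerate}
\item[(G1)] $A^{(n)}$ computes a set that is $n$-generic relative to $A$. Every
such set $G$ satisfies $(G\oplus A)^{(n)}\equiv_T G\oplus A^{(n)}$ and
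$G\not\leq_T A^{(n-1)}$.
\item[(G2)] $A$-computable homeomorphisms preserve $n$-genericity relative to
$A$. If $G_0\oplus G_1$ is $n$-generic relative to $A$, then $G_1$ is
$n$-generic relative to $A\oplus G_0$, and the meet of $A\oplus G_0$ and
$A\oplus G_1$ is $A$.
\item[(G3)] A $\Sigma^0_n(A)$ or $\Pi^0_n(A)$ statement holds of a set
$n$-generic relative to $A$ if and only if it is forced by a condition that the
set satisfies. Forcing the statement has the same complexity as the statement.
\item[(G4)] If $W$ is c.e.\ in $A$ and $W\not\leq_T A$, then $A\oplus W$ computes
a set that is 1-generic relative to $A$.
\end{enumerate}

Our first task is to read a set off from the order type of the degrees below it.
We need two results on Martin-L\"of random ($MLR$) and weakly 2-random ($W2R$)
sets. The first is what Westrick's proof of her dichotomy shows, by relativizing
a theorem of Hirschfeldt and Miller.

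\begin{thm}[Westrick \cite{westrick}]\label{dich}
If $R$ is $MLR^U$ but not $W2R^U$, then $U\oplus R$ computes a set that is
1-generic relative to $U$.
\end{thm}

\begin{thm}[Barmpalias, Lewis and Ng \cite{bln}]\label{pa}
Every PA degree is the join of two $MLR$ degrees.
\end{thm}

Call $Q$ \emph{typical over $U$} if either $Q$ is 1-generic relative to $U$, or
$Q$ is $MLR^U$ and $U\oplus Q$ computes no set that is 1-generic relative to $U$.
In the second case $Q$ is $W2R^U$. If $R$ is $MLR^U$, then $U\oplus R$ computes a
set typical over $U$, so a Scott set contains typical sets over each of its
members. If $Q_0\oplus Q_1\oplus Q_2$ is typical over $U$, then
\begin{equation}\label{meet}
(U\oplus Q_0\oplus Q_1)\wedge(U\oplus Q_0\oplus Q_2)=U\oplus Q_0 .
\end{equation}
In the generic case this is (G2). In the random case, $Q_2$ is $MLR$ relative to
$U^*=U\oplus Q_0\oplus Q_1$ by van Lambalgen's theorem, so it is $W2R^{U^*}$ by
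Theorem \ref{dich}. If $Y\leq_T U^*$ and $Y=\Phi^{U\oplus Q_0\oplus Q_2}$, then
the $\Pi^0_2(U^*)$ class $\{Z:\Phi^{U\oplus Q_0\oplus Z}=Y\}$ is therefore not
null, and majority vote gives $Y\leq_T U\oplus Q_0$.

Given $Q=\bigoplus_nA_n$ typical over $U$, let $\mathbf a_n=\deg(U\oplus A_n)$.
For $i<2$, let $\mathbf e_i$ and $\mathbf f_i$ be the degrees of the joins of $U$
with
\[
E_i=\bigoplus_{n\equiv i\ (2)}A_n\qquad\text{and}\qquad
F_i=\bigoplus_{n\equiv i\ (2)}(A_n+A_{n+1}).
\]
The map $Q\mapsto E_{1-i}\oplus F_i$ is a computable measure-preserving
homeomorphism, so it preserves typicality. If $n\equiv i\pmod 2$, then
$A_n\oplus F_i\equiv_T A_{n+1}\oplus F_i$ and $A_{n+1}$ is a column of $E_{1-i}$,
so \eqref{meet} gives
\begin{equation}\label{succ}
\mathbf a_{n+1}=(\mathbf a_n\vee\mathbf f_i)\wedge\mathbf e_{1-i}.
\end{equation}
Also $A_n\not\leq_T U\oplus\bigoplus_{m\neq n}A_m$ for every $n$. Generating a
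sequence in this way from finitely many degrees goes back to Shore
\cite{shore81}.

\begin{lem}\label{decode}
Let $\theta$ be an isomorphism from the degrees below $Y$ onto the degrees below
$P$.
\begin{enumerate}
\item[(a)] If $Q$ is typical over $U$ and $U\oplus Q\leq_T Y$, then $P^{(4)}$
computes $U$, and it computes a sequence of sets $Z_n\in\theta(\mathbf a_n)$.
\item[(b)] If $Y$ is 1-generic, $MLR$, or of PA degree, then $Y\leq_T P^{(4)}$.
\end{enumerate}
\end{lem}
\begin{proof}
Among indices of sets computed from $P$, Turing reducibility is $\Sigma^0_3(P)$,
and being the meet of two given sets is $\Pi^0_4(P)$. Starting from indices for
the images of $\mathbf a_0,\mathbf e_0,\mathbf e_1,\mathbf f_0,\mathbf f_1$, the
oracle $P^{(4)}$ can therefore use \eqref{succ} to find indices for all the
$\theta(\mathbf a_n)$. Let $\mathbf d$ be the degree of
$U\oplus\bigoplus_{n\in U}A_n$. Then $n\in U$ if and only if
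$\theta(\mathbf a_n)\leq\theta(\mathbf d)$, which proves (a).

If $Y=Y_0\oplus Y_1$ is 1-generic or $MLR$, then $Y$ computes a set typical over
$Y_0$ and a set typical over $Y_1$, so $Y\leq_T P^{(4)}$ by (a). The PA case
follows by Theorem \ref{pa}.
\end{proof}

Next we locate $\mathbf 0'$. Say that an interval $[\mathbf u,\mathbf w]$ has the
\emph{meet property} if whenever $\mathbf u\leq\mathbf x<\mathbf w$, there is a
minimal cover $\mathbf m$ of $\mathbf u$ with $\mathbf m\leq\mathbf w$ and
$\mathbf m\not\leq\mathbf x$. A \emph{2-REA operator} is a composition of two
operators of the form $U\mapsto U\oplus W_e^U$. We use the following two theorems
in relativized form.

\begin{thm}[Durrant, Lewis-Pye, Ng and Riley \cite{dlnr}]\label{dlnr}
If $\mathbf w\geq\mathbf u$ is c.e.\ in $\mathbf u$, then $[\mathbf u,\mathbf w]$
has the meet property.
\end{thm}

\begin{thm}[Shore and Slaman \cite{shsl}]\label{join}
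If $J$ is a 2-REA operator and $C\not\leq_T X'$, then there is $U\geq_T X$ with
$J(U)\equiv_T U\oplus C\equiv_T C\oplus X''$.
\end{thm}

(The case of a general $J$ also follows from the case $J(U)=U''$ and the
inversion theorem of \cite{js}.) The plan of defining the jump by combining a
join theorem with a property that separates c.e.\ intervals from 2-REA ones is
Cooper's \cite{cooper}; see also \cite{js}. We show that the meet property serves.
The way generics are produced below is reminiscent of \cite{cj}.

\begin{lem}\label{rea}
There is a 2-REA operator $J$ such that $[U,J(U)]$ never has the meet property.
\end{lem}
\begin{proof}
We build a c.e.\ set $V$ and a set $D$ c.e.\ in $V$ such that $D\not\leq_T V$,
and such that every $M\leq_T V\oplus D$ with $M\not\leq_T V$ computes a 1-generic.
The construction relativizes uniformly, and $J(U)=U\oplus V^U\oplus D^U$ is then
as required. Indeed, no minimal cover of $U$ computes a set 1-generic relative to
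$U$, so all minimal covers of $U$ below $J(U)$ are below $U\oplus V^U$.

A number put into $D$ at stage $s$ stays there until some number less than $s$
enters $V$. Thus $D$ is c.e.\ in $V$. Let $W=V\oplus D$, and let a subscript $s$
denote the value at the end of stage $s$. Let $\mu_{e,s}$ be the binary string
output by $\Phi_e$ in $s$ steps from $W_s\uh s$. Numbers entering $V$ at stage $s$
will be less than $s$. Call $t<s$ \emph{open} at stage $s$ if no number $\leq t$
has entered $V$ since stage $t$. Enumerating an open $t$ into $V$ restores $D$ to
$D_t$, and hence restores $W_t\uh t$.

Let $(S_j)$ list the c.e.\ sets of strings. We build functionals $\Psi_e$ by
enumerating axioms $(\mu,\psi)$, meaning that $\Psi_e^M$ extends $\psi$ whenever
$M$ extends $\mu$. The requirements are
\begin{align*}
P_i&:\ D\neq\Phi_i^V,\\
R_{e,j}&:\ \text{if $M=\Phi_e^W$ is total and $M\not\leq_T V$, then $\Psi_e^M$
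meets or avoids $S_j$.}
\end{align*}
Order them in type $\omega$, with $R_{e,j}$ before $R_{e,j+1}$. At each stage $s$,
the first requirement that wants to act does so, and it initializes all later
ones. An initialized $P_i$ has no witness, and an initialized $R_{e,j}$ is
\emph{waiting}. There are three rules.
\begin{enumerate}
\item If $P_i$ has no witness, it wants to take $s$ as its witness. If its witness
$x$ has not been put into $D$, and $\Phi_i^{V_{s-1}}(x)=0$ with time and use less
than $s$, it wants to put $x$ into $D$.
\item Suppose $R_{e,j}$ is waiting and no $R_{e,j'}$ with $j'<j$ is waiting. Let
$\ell$ be the greatest length of an input of an axiom of $\Psi_e$ so far (or $0$).
Then $R_{e,j}$ wants to act if there is an open $t$, later than its last
initialization, such that $\mu_{e,t}$ and $\mu_{e,s-1}$ are incompatible but agree
on their first $\ell$ bits. Let $\psi$ be the current output of $\Psi_e$ on those
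$\ell$ bits. It records $t$ and $\psi$, enumerates $(\mu_{e,s-1},\psi0)$, and
becomes \emph{armed}.
\item If $R_{e,j}$ is armed and some $\psi'\succeq\psi$ has appeared in $S_j$, it
wants to enumerate $t$ into $V$, enumerate $(\mu_{e,t},\psi')$, and become
\emph{done}.
\end{enumerate}

Suppose a requirement acts at stage $s$. Until it or an earlier one acts again, no
number $\leq s$ enters $V$ and $W\uh s$ does not change, because the later
requirements use only witnesses and stages greater than $s$. In particular, the
$t$ recorded in (2) is still open when it is used in (3).

The axioms are consistent. In (2), the new input is longer than all earlier
inputs. In (3), the input $\mu_{e,t}$ is longer than the inputs enumerated before
$R_{e,j}$ was armed. It is incompatible with the input enumerated at that stage,
and so with all the inputs enumerated since, as they extend that one.

Each requirement acts at most twice after its last initialization, so each acts
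finitely often, and each $P_i$ is met as usual. Call a stage $t$ \emph{true} if no
number $\leq t$ enters $V$ after stage $t$. The set of true stages is computable
from $V$. It is infinite, because the last stage at which any of the first $k$
requirements acts is true. Also $W_s$ converges to $W$.

Suppose $M=\Phi_e^W$ is total and $M\not\leq_T V$. Assume some $R_{e,j}$ waits
forever after its last initialization, at stage $s_0$, and take the least such
$j$. After $s_0$, no axiom is added to $\Psi_e$, so $\ell$ is constant. If $t>s_0$
is true and $\mu_{e,t}$ extends $M\uh\ell$, then $\mu_{e,t}\prec M$, for otherwise
$R_{e,j}$ would want to act at all large stages. These strings $\mu_{e,t}$ have
unbounded length, so $M\leq_T V$, a contradiction.

So each $R_{e,j}$ ends up armed or done, and the input of its last axiom is an
initial segment of $M$. If it is armed, then $\Psi_e^M$ extends a string with no
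extension in $S_j$. If it is done, then $\Psi_e^M$ extends a member of $S_j$.
Hence $\Psi_e^M$ is infinite and 1-generic.
\end{proof}

\begin{thm}\label{jump}
If $X''\in\cS$, then $\deg X'$ is the largest $\mathbf c\in\cDS$ such that
$[\mathbf u,\mathbf u\vee\mathbf c]$ has the meet property for every
$\mathbf u\geq\deg X$ in $\cDS$.
\end{thm}
\begin{proof}
The degree of $X'$ has this property by Theorem \ref{dlnr}. If $C\in\cS$ and
$C\not\leq_T X'$, apply Theorem \ref{join} to the operator of Lemma \ref{rea}. The
resulting $U$ is in $\cS$, and $[U,U\oplus C]$ does not have the meet property.
\end{proof}

Say that $B\in\cS$ \emph{bounds} $\pi$ if $\pi(G)\leq_T(G\oplus B)^{(4)}$ for every
$G\in\cS$ that is 1-generic relative to $B$.

\begin{lem}\label{bound}
\leavevmode
\begin{enumerate}
\item[(a)] If $\emptyset''\in\cS$ and $\cT$ contains a non-computable c.e.\ set,
then $\emptyset'$ bounds $\pi$.
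\item[(b)] If $\cT$ is a Scott set, there is $B\in\cS$ such that
$\pi(X)\leq_T(X\oplus B)^{(4)}$ for all $X\in\cS$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $\mathbf b\in\cDT$ be nonzero and c.e., and let
$\mathbf c=\pi^{-1}(\mathbf b)$. By Theorem \ref{dlnr}, every interval
$[\mathbf u,\mathbf u\vee\mathbf b]$ in $\cDT$ has the meet property. The same then
holds for $\mathbf c$ in $\cDS$, so $\mathbf c\leq\mathbf 0'$ by Theorem
\ref{jump}. Let $G\in\cS$ be 1-generic relative to $\emptyset'$, and let
$Z\in\pi(G)$. Since $G$ forms a minimal pair with $\emptyset'$, it does not compute
$\mathbf c$, so $Z$ does not compute $\mathbf b$. By (G4), $Z\vee\mathbf b$
computes a set 1-generic relative to $Z$. Lemma \ref{decode}(a), applied to
$\pi^{-1}$ below $Z\vee\mathbf b$, gives $Z\leq_T(G\vee\mathbf c)^{(4)}$.

(b) Choose $B$ so that $\pi(B)$ is a PA degree. Then $\pi(X\oplus B)$ is a PA
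degree, and Lemma \ref{decode}(b) applies to $\pi^{-1}$ below it.
\end{proof}

In the next proof we use Cohen genericity in countable products of copies of
$\mathbb R$ and of the discrete space $\mathbb Q$. A condition restricts finitely
many coordinates, each to a rational interval or a single value. A real serves as
an oracle through its Dedekind cut. Each generic point has the degree of an equally
generic set, and conversely, and (G1)--(G3) carry over.

\begin{lem}\label{steer}
Suppose that $B$ bounds $\pi$, that $X\in\cS$ is 12-generic relative to $B$, and
that $\cS$ contains a set 12-generic relative to $B\oplus X$. Then
$X\leq_T\pi(X)$.
\end{lem}
\begin{proof}
Let $t\in(0,1)$ have binary expansion $X$, and let $C=B\oplus X$. In this proof,
\emph{generic} means 12-generic relative to $C$. Fix $Y\in\pi(X)$, so that
$Y\leq_T C^{(4)}$. Let
$(u,W,\rho)\in\mathbb R\times\mathbb R^\omega\times\mathbb Q^\omega$ be a generic
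point whose degree is in $\cDS$. We will show that
\begin{equation}\label{goal}
X\leq_T\pi(X\oplus u\oplus W).
\end{equation}
This suffices. There are two mutually generic such points, the meet of the two
degrees $X\oplus u\oplus W$ is $X$ by (G2), and $\pi$ preserves that meet.

First we find a function that is correct at all rational translates of one real.
Write $W=(w_n)$ and $V=W+\rho=(v_n)$. By (G2), $(u,V,\rho)$ is also generic, and
$v_n\equiv_T w_n$ for every $n$. We have $\pi(W)\leq_T(W\oplus C)^{(4)}$, and
similarly for $V$. Apply Lemma \ref{decode}(a) with $U=\emptyset$ to the binary
expansions of the fractional parts of the coordinates. It gives indices $e,e^*$
such that the $n$th columns of
\[
\Lambda(W)=\Phi_e^{(W\oplus C)^{(8)}}\qquad\text{and}\qquad
\Lambda^*(V)=\Phi_{e^*}^{(V\oplus C)^{(8)}}
\]
both lie in $\pi(w_n)$, for every $n$. Consider the statement that $\Lambda(W)$ and
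$\Lambda^*(W+\rho)$ are total and their corresponding columns are all Turing
equivalent. It is $\Pi^0_{12}(C)$ in $(W,\rho)$, so it is forced by a condition.
Fix a coordinate $m$ that this condition does not mention, and let $v=v_m$. Let
$V[y]$ be $V$ with its $m$th coordinate replaced by $y$, and let $K(y)$ be the
$m$th column of $\Lambda^*(V[y])$. Adding a rational to the $m$th coordinate of
$\rho$ yields a generic point that satisfies the same condition and has the same
$W$. Therefore
\begin{equation}\label{inv}
K(v+r)\in\pi(v)\quad\text{for every rational }r.
\end{equation}

Next we fix some reductions. For $\lambda\in\{0,1,t\}$, the real $u+\lambda v$ is
generic. So there is a partial function $F_\lambda$ of the form
$x\mapsto\Phi_i^{(x\oplus C)^{(4)}}$ with
$F_\lambda(u+\lambda v)\in\pi(u+\lambda v)$. Each of $u$ and $u+\lambda v$ is
computable from the other together with $v$ and $t$. Hence, for
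$\lambda\in\{1,t\}$, there are Turing functionals $\Gamma_\lambda,\Delta_\lambda$
such that the equations
\begin{equation}\label{red}
\begin{aligned}
F_\lambda(x+\lambda y)&=\Gamma_\lambda\bigl(F_0(x)\oplus K(y)\oplus Y\bigr),\\
F_0(x)&=\Delta_\lambda\bigl(F_\lambda(x+\lambda y)\oplus K(y)\oplus Y\bigr)
\end{aligned}
\end{equation}
hold, with all their terms total, when $(x,y)=(u,v)$. This is a $\Pi^0_{10}(C)$
statement about $(u,V)$. Let $\Omega=u+\mathbb Q+\mathbb Qt$. All the points
$(x,V[y])$ with $x\in\Omega$ and $y\in v+\mathbb Q$ are generic. So there are a
rational interval $I\ni u$ and an $\varepsilon>0$ such that \eqref{red} holds
whenever $x\in\Omega\cap I$, $y\in v+\mathbb Q$ and $|y-v|<\varepsilon$. For two
such values $y,y'$, if $x$ and $x'=x+\lambda(y-y')$ both lie in $\Omega\cap I$,
then $x+\lambda y=x'+\lambda y'$, and so
\begin{equation}\label{step}
F_0(x')=\Delta_\lambda\Bigl(\Gamma_\lambda\bigl(F_0(x)\oplus K(y)\oplus Y\bigr)
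\oplus K(y')\oplus Y\Bigr).
\end{equation}

The function $F_0$ is not constant on $\Omega\cap I$. If it were, then since
$\Omega$ is dense, $F_0(u)(k)=j$ would hold exactly when some subinterval of $I$
forces $F_0(x)(k)=j$. This is $\Sigma^0_5(C)$, so we would have
$F_0(u)\leq_T C^{(4)}$. Lemma \ref{decode}(b) would then give $u\leq_T C^{(8)}$,
contrary to (G1). By (G3), there are thus numbers $k$ and $j<2$, and disjoint open
subintervals $I_0<I_1$ of $I$, one of them containing $u$, such that $F_0(x)(k)=j$
on $\Omega\cap I_0$ and $F_0(x)(k)=1-j$ on $\Omega\cap I_1$.

Let $H$ be the convex hull of $I_0\cup I_1$. Choose a positive rational $r$ less
than $\varepsilon$ and less than the lengths of $I_0$ and $I_1$. Put $x_0=u$ and
\[
x_{n+1}=\begin{cases}x_n+r&\text{if }F_0(x_n)(k)=j,\\
x_n-tr&\text{otherwise.}\end{cases}
\]
A step to the right is never taken from $I_1$, and a step to the left is never
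taken from $I_0$. So every $x_n$ lies in $\Omega\cap H$. The two kinds of step are
the cases $(\lambda,y,y')=(1,v+r,v)$ and $(\lambda,y,y')=(t,v,v+r)$ of
\eqref{step}. Hence the oracle
\[
O=Y\oplus F_0(u)\oplus K(v)\oplus K(v+r)
\]
computes the sets $F_0(x_n)$ uniformly in $n$. It therefore computes the number
$p_n$ of steps to the right among the first $n$. Since
$|p_nr-(n-p_n)tr|=|x_n-x_0|<|H|$, we have
\[
\left|\frac{p_n}{n}-\frac{t}{1+t}\right|<\frac{|H|}{rn}.
\]
So $O$ computes $t$. By \eqref{inv}, the degree of $O$ is
$\pi(X\oplus u\oplus v)$, and \eqref{goal} follows.
\end{proof}

The lemma concerns only generic degrees, but these generate everything, even in an
ideal with a largest degree.

\begin{lem}\label{generate}
Let $n\geq2$ and $\emptyset^{(n)}\in\cS$. Every degree in $\cDS$ is the value of a
lattice term of depth at most $4$ in $n$-generic degrees from $\cDS$, with all the
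meets in the term existing.
\end{lem}
\begin{proof}
If $G_0\oplus G_1$ is 1-generic relative to $X$, then by (G2),
\begin{equation}\label{term}
X=\bigl(G_0\vee(G_0+X)\bigr)\wedge\bigl(G_1\vee(G_1+X)\bigr).
\end{equation}

Suppose first that $X'\in\cS$. A finite extension construction computable from
$X'\oplus\emptyset^{(n)}$ makes $G_0\oplus G_1$ 1-generic relative to $X$, and makes
each of the four sets $G_i$ and $G_i+X$ $n$-generic. So \eqref{term} is a term of
the required kind, of depth $2$.

Suppose next that $X\in\cS$ and $\emptyset'\not\leq_T X$. By (G4),
$X\oplus\emptyset'$ computes some $G_0\oplus G_1$ that is 1-generic relative to $X$.
The four sets in \eqref{term} are 1-generic, so their jumps are in $\cS$ by (G1),
and the first case applies to each of them.

Finally, if $\emptyset'\leq_T X$, Friedberg's jump inversion theorem gives $G$ with
$G'\equiv_T G\oplus\emptyset'\equiv_T X$. The first case applies to $G$ and to
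$\emptyset'$.
\end{proof}

\begin{thm}\label{main}
Let $\pi:\cDS\to\cDT$ be an isomorphism, where $\cS$ and $\cT$ are ideals. Suppose
that either
\begin{enumerate}
\item[(a)] $\emptyset^{(13)}\in\cS$, and $\cT$ contains a non-computable c.e.\ set;
or
\item[(b)] $\cS$ and $\cT$ are Scott sets, and for each $X\in\cS$ some member of
$\cS$ is 16-generic relative to $X$.
\end{enumerate}
Then $\cS=\cT$ and $\pi$ is the identity.
\end{thm}
\begin{proof}
Let $\mathcal L=\{\mathbf x\in\cDS:\mathbf x\leq\pi(\mathbf x)\}$. As $\pi$
preserves joins and meets, $\mathcal L$ is closed under joins and under the meets
that exist. It is enough to show that $\mathcal L=\cDS$, and that the same holds
for $\pi^{-1}$.

In case (a), $\emptyset'$ bounds $\pi$ by Lemma \ref{bound}. Let $X\in\cS$ be
13-generic, that is, 12-generic relative to $\emptyset'$. Then
$(X\oplus\emptyset')^{(12)}\equiv_T X\oplus\emptyset^{(13)}$ is in $\cS$, and it
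computes a set 12-generic relative to $X\oplus\emptyset'$. So $X\in\mathcal L$ by
Lemma \ref{steer}, and $\mathcal L=\cDS$ by Lemma \ref{generate}. In particular
$\cS\subseteq\cT$, so $\pi^{-1}$ also satisfies (a).

In case (b), take $B$ from Lemma \ref{bound}(b). Given $X\in\cS$, choose
$G_0\oplus G_1\in\cS$ that is 12-generic relative to $B\oplus X$. The four sets in
\eqref{term} are in $\mathcal L$ by Lemma \ref{steer}, and hence so is $X$. Thus
$\mathcal L=\cDS$ and $\cS\subseteq\cT$. This argument used only that $\cT$ is a
Scott set and that $\cS$ contains 12-generics relative to its members. Each
$Z\in\cT$ is computable from $(X\oplus B)^{(4)}$ for some $X\in\cS$, and a set
16-generic relative to $X\oplus B$ is 12-generic relative to $Z$. So the argument
applies to $\pi^{-1}$ as well.
\end{proof}

Neither hypothesis implies closure under the jump. By the low basis theorem there
is a Scott set satisfying (a) in which every set is low over $\emptyset^{(13)}$,
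and by cone avoidance there is one satisfying (b) that omits $\emptyset'$. Some
assumption on $\cT$ is needed, since the construction of Lachlan and Lebeuf
\cite{ll} produces other initial segments isomorphic to any nontrivial countable
$\cDS$. We have not tried to minimize the constants.

\begin{cor}\label{principal}
If $\mathbf a\geq\mathbf 0^{(13)}$, the degrees below $\mathbf a$ are rigid. If they
are isomorphic to the degrees below some $\mathbf b\geq\mathbf 0'$, then
$\mathbf a=\mathbf b$.
\end{cor}

The fact that Theorem \ref{main} applies to principal ideals lets us use it inside
$\cDS$, through the coding theorem. A \emph{presentation} of a countable relation on
degrees consists of a sequence of sets representing its field, together with the
induced relation on their indices.

\begin{thm}[Slaman and Woodin \cite{sw86}; see \cite{slaman}]\label{coding}
For each arity there are a formula and a constant $c$ such that every relation of
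that arity with a presentation computable from $P$ is defined by the formula from
parameters below $P^{(c)}$. The variables of the formula are bounded by the join of
the parameters.
\end{thm}

\begin{thm}\label{biint}
There are a number $N$ and a fixed list of formulas without parameters such that, for
every ideal $\cS$ containing $\emptyset^{(N)}$, the formulas interpret
$(\omega,\cS)$ in $\cDS$ and define the map taking each interpreted set to its
degree. Consequently, a relation on $\cDS$ is definable in $\cDS$ if and only if the
corresponding relation on $\cS$ is definable in $(\omega,\cS)$.
\end{thm}
\begin{proof}
Call a relation \emph{coded} if it is defined as in Theorem \ref{coding} from
parameters in $\cDS$. The formulas have the same meaning in $\cDS$ as in $\mathcal D$.
Let $c$ work for arities at most $3$. Each relation that we need to code will have a
presentation that is arithmetical, or arithmetical in an $N$-generic member of $\cS$,
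at a level independent of $\cS$ and $N$. By (G1), we can choose $N\geq c+13$ so large
that all of them are coded.

By Theorem \ref{jump}, $\mathbf 0',\dots,\mathbf 0^{(c+1)}$ are definable. Some tuple
below $\mathbf 0^{(c+1)}$ codes a copy of $(\omega,+,\times)$, on the degrees of the
columns of a $\Delta^0_2$ 1-generic. If a tuple below $\mathbf 0^{(c+1)}$ codes any
model of $\mathsf{PA}^-$, then the standard part of that model is coded. So the tuples
below $\mathbf 0^{(c+1)}$ that code standard models form a definable set: they code
models with no coded proper cut. The isomorphism between any two of these models is
coded too. Identifying them gives an interpretation of $(\omega,+,\times)$.

A \emph{chart} consists of a coded subset $P$ of one of these models and a coded
function $h$ from $\{e:\Phi_e^P\text{ is total}\}$ to $\cDS$ such that
\begin{enumerate}
\item $P\geq_T\emptyset^{(13)}$;
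\item $h(e)\leq h(e')$ if and only if $\Phi_e^P\leq_T\Phi_{e'}^P$;
\item the range of $h$ is closed downward and contains $\mathbf 0'$.
\end{enumerate}
These conditions are first-order. By Corollary \ref{principal}, every chart satisfies
$h(e)=\deg\Phi_e^P$, and in particular $P\in\cS$. Conversely, if $G\in\cS$ is
$N$-generic, then $P=G\oplus\emptyset^{(13)}$ has a chart.

Every $X\in\cS$ is computable from $G\oplus(G+X)$ for some
$G\leq_T X\oplus\emptyset^{(N)}$ such that $G$ and $G+X$ are both $N$-generic. So the
members of $\cS$ are exactly the sets $\Phi_e^{P_0\oplus P_1}$, where $P_0$ and $P_1$
have charts. Representing sets by such triples interprets $(\omega,\cS)$.

If a set is computable from a $P$ with a chart, then its degree is defined by $h$. By
Lemma \ref{generate}, $\mathbf x=\deg X$ if and only if there are such sets
$G_1,\dots,G_k$ and a lattice term $\tau$ of depth at most $4$ for which
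$\mathbf x=\tau(\deg G_1,\dots,\deg G_k)$ holds in $\cDS$, and
$\deg X=\tau(\deg G_1,\dots,\deg G_k)$ holds in the interpreted copy of
$(\omega,\cS)$. There are only finitely many such terms up to renaming variables, so
this is a first-order definition.
\end{proof}

We now return to arbitrary Scott sets, which need not contain any non-computable
arithmetical set.

\begin{thm}\label{aca}
There is a sentence $\beta$ in the language of partial orders such that, for every
Scott set $\cT$, $\cDT\models\beta$ if and only if $\cT$ is closed under the jump.
\end{thm}
\begin{proof}
Let $\beta$ say that the formulas of Theorem \ref{biint} define a model $(M,\cX)$ of
the finitely axiomatizable theory $\ACA$, and an isomorphism between the Turing degrees
of that model and the whole partial order. This holds if $\cT$ is closed under the
jump. Conversely, suppose $\cDT\models\beta$, and let $\theta$ be the isomorphism from
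$\cDT$ to the degrees of $(M,\cX)$. If $M$ is standard, then $\cX$ is an ideal closed
under the jump, so $\cT=\cX$ by Theorem \ref{main}(b). Assume for a contradiction that
$M$ is nonstandard. Let $\mathcal Y$ be the family of intersections of $M$-finite sets
with $\omega$.

Let $U,Q\in\cT$, with $Q=\bigoplus_nA_n$ typical over $U$. We claim that $\mathcal Y$
consists exactly of the sets $\{n:\mathbf a_n\leq\mathbf d\}$ for
$\mathbf d\leq\deg(U\oplus Q)$. Inside $(M,\cX)$, carry out the image of the recursion
\eqref{succ} on indices relative to a set in $\theta(U\oplus Q)$, for as long as the
meets exist. This gives an arithmetically defined sequence $\hat{\mathbf a}_n$ with
$\hat{\mathbf a}_n=\theta(\mathbf a_n)$ for standard $n$. By overspill, there is a
nonstandard $k$ such that $\hat{\mathbf a}_0,\dots,\hat{\mathbf a}_k$ are defined and
none of them is below the join of the others. For any $\mathbf d$, the set
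$\{n\leq k:\hat{\mathbf a}_n\leq\theta(\mathbf d)\}$ is $M$-finite. Conversely, each
$M$-finite $F\subseteq[0,k]$ has this form, with $\theta(\mathbf d)$ the internal join
of the $\hat{\mathbf a}_n$ for $n\in F$. This proves the claim.

Fix $U\in\cT$ typical over $\emptyset$. The claim, applied to the pair
$(\emptyset,U)$, shows that every member of $\mathcal Y$ is $\Sigma^0_3(U)$. Now take
$Q\in\cT$ typical over $U$, and let
\[
D(Q)=U\oplus\{\langle n,j,s\rangle: j\in A_n\text{ and $j$ enters $W_n^U$ at stage }s\}.
\]
Then $D(Q)\leq_T U\oplus Q$, and $D(Q)$ computes $A_n$ if $W_n^U$ is cofinite.

Suppose that $W_n^U$ is coinfinite and $\Phi^{D(Q)}=A_n$. Changing bits $A_n(j)$ with
$j\notin W_n^U$ does not change $D(Q)$. So the $\Pi^0_2(U)$ class of those $\tilde Q$
for which $\Phi^{D(\tilde Q)}$ is the $n$th column of $\tilde Q$ is null, and $Q$ is not
$W2R^U$. For the same reason, $Q$ lies on the boundary of the $\Sigma^0_1(U)$ class of
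those $\tilde Q$ for which $\Phi^{D(\tilde Q)}$ gives a wrong bit of that column, so $Q$
is not 1-generic relative to $U$. This contradicts typicality.

By the claim, $\mathcal Y$ therefore contains the $\Sigma^0_3(U)$-complete set
$\{n:W_n^U\text{ is cofinite}\}$. But $\mathcal Y$ is closed under complement and all its
members are $\Sigma^0_3(U)$, which is impossible.
\end{proof}

This settles the analogue, for the whole first-order theory, of the question in
\cite{ks}.

\begin{cor}\label{theory}
\leavevmode
\begin{enumerate}
\item[(a)] For every Scott set $\cS$, $\cDS\equiv\mathcal D$ if and only if
$(\omega,\cS)\equiv(\omega,2^\omega)$.
\item[(b)] The set of sentences that hold in $\cDS$ for every Scott set $\cS$ is
$\Pi^1_1$-complete.
\end{enumerate}
\end{cor}
\begin{proof}
The order $\cDS$ is interpreted in $(\omega,\cS)$ uniformly in $\cS$, which gives one
direction of (a). If $\cDS\equiv\mathcal D$, then $\cS$ is closed under the jump by
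Theorem \ref{aca}, so the same formulas interpret $(\omega,\cS)$ in $\cDS$ and
$(\omega,2^\omega)$ in $\mathcal D$. This gives the other.

By the L\"owenheim--Skolem theorem, it is enough in (b) to quantify over countable Scott
sets, so the set is $\Pi^1_1$. A $\Pi^1_1$ sentence $\psi$ is true if and only if it holds
in every ideal closed under the jump. If $\psi^*$ is its translation under Theorem
\ref{biint}, this happens if and only if $\beta\rightarrow\psi^*$ holds in $\cDS$ for every
Scott set $\cS$.
\end{proof}

Lemma \ref{decode} shows that any two Scott sets with isomorphic degrees have the same
arithmetical closure. We do not know whether they must be equal, or whether every Scott set
has rigid degrees. Our method does not reach Scott sets consisting of low sets, nor the
degrees below $\mathbf 0'$.

\end{document}
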